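\documentclass[preprint,amsmath,amssymb,pra]{revtex4-1}

\newcommand{\re}{{\mathrm e}}
\newcommand{\ri}{{\mathrm i}}
\newcommand{\rd}{{\mathrm d}}
\newcommand{\wo}{\widetilde\omega}
\newcommand{\Gin}{\Gamma_{\rm in}}
\newcommand{\Gout}{\Gamma_{\rm out}}

\begin{document}

\title{Optimal Floquet-state cooling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how much population a weak drive can collect in a single Floquet
state of a quantum system coupled to one thermal bath. For every finite-level
system without dark eigenstates, the smallest missing population, optimized
over all waveforms, is given up to constant factors by an elementary expression
in the bath's spectral density~$J$. No spectral peak is needed: Within
golden-rule theory the population can be brought arbitrarily close to unity if
and only if $J(\wo)/\wo^2$ is unbounded at high frequencies. For baths with
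finite memory the same law is proved for the exact dynamics at small nonzero
coupling, with aperiodic drives admitted. For the harmonic oscillator we obtain
the weak-driving optimum including its constant, and a solvable drive which
attains it.
\end{abstract}

\maketitle

\section{Objective}

A periodically driven quantum system in contact with a heat bath distributes
its population over its Floquet states in a way which depends on the details
of the bath~\cite{Kohn01,BreuerEtAl00}, as solvable spin and oscillator models
illustrate~\cite{LangemeyerHolthaus14,SchmidtEtAl19,DiermannEtAl19,
DiermannEtAl20}. Diermann and Holthaus~\cite{DiermannHolthaus19} have turned
this dependence into a cooling mechanism. Coupling a Mathieu oscillator to a
bath with a sharply peaked spectral density, they found a Floquet state
carrying about four times the thermal ground-state population. They also
anticipated that the effect extends to nonintegrable systems, and asked whether
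it survives without the Born-Markov approximation. The mechanism is a relative
of sideband cooling, which has been analyzed in detail for
oscillators~\cite{Dykman11,FreitasPaz18}. Subsequent work has stabilized
Floquet states by means of lossy cavities or auxiliary
spins~\cite{PetiziolEckardt22,RitterEtAl24,MaEtAl26,RamanEtAl26}, and gapped
ground states of effective Hamiltonians by means of thermal
baths~\cite{WanckelEckardt26}. These studies assess particular schemes, whereas
the known universal cooling bound of Ref.~\cite{ClivazEtAl19} concerns
operations which act jointly on a system and a thermal machine.

Here we take the system and the bath as given, limit the strength of a drive
which acts on the system alone, and ask for the best result obtainable with
{\em any\/} waveform. We prove matching upper and lower bounds for finite-level
systems, integrable or not, extend both beyond the Born-Markov approximation,
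and find the asymptotically exact optimum for the harmonic oscillator. To our
knowledge no such characterization has been available. It shows that
Floquet-state cooling is governed by the size of $J(\wo)/\wo^2$, so that even
a featureless cubic density suffices.

\section{Model system}

We set $\hbar = 1$ and consider a $d$-level system with the Hamiltonian
\begin{equation}
	H(t) = H_0 + W(t) \; , \qquad \| W(t) \| \le F \; .
\label{eq:HAM}
\end{equation}
The spectrum of $H_0$ extends from $0$ to $E$, and the drive $W(t)$ may be any
piecewise continuous Hermitian matrix. The system is coupled through
$H_{\rm int} = \gamma \, V \otimes B$ to harmonic oscillators with inverse
temperature~$\beta$ and spectral density~$J$, where $V$ is Hermitian and $B$ is
linear in the bath coordinates. The bath then enters only through
\begin{equation}
	G(\wo) = \frac{2\pi J(|\wo|)}{|1 - \re^{-\beta\wo}|} \; ,
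	\qquad G(-\wo) = \re^{-\beta\wo} \, G(\wo) \; .
\label{eq:KMS}
\end{equation}
We make two assumptions.
\begin{itemize}
\item[(a)] There is no dark eigenstate: $V$ maps no eigenvector of $H_0$ into
its own eigenspace.
\item[(b)] $G$ is continuous, polynomially bounded, and positive for
$0 < |\wo| \le 2E$.
\end{itemize}
The letters $c$ and $C$ denote positive constants which may change from line
to line. They may depend on $H_0$, $V$, $\beta$, and on $J$ below $2E$, but
{\em not\/} on $F$, on the drive, or on $J$ above $2E$.

If $W$ has the period $T = 2\pi/\omega$, there are Floquet states
$\psi_n(t) = u_n(t) \re^{-\ri\varepsilon_n t}$ with $T$-periodic~$u_n$.
Expanding their matrix elements as
\begin{equation}
	\langle \psi_f(t) | V | \psi_i(t) \rangle =
	\sum_\ell V_{fi}^{(\ell)} \exp\!\big(\ri\omega_{fi}^{(\ell)} t\big) \; ,
	\qquad
	\omega_{fi}^{(\ell)} = \varepsilon_f - \varepsilon_i + \ell\omega \; ,
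\end{equation}
one has the golden-rule rates, in units of $\gamma^2$, and the equation for the
quasistationary occupation probabilities~\cite{BreuerEtAl00},
\begin{equation}
	\Gamma_{fi} = \sum_\ell \big| V_{fi}^{(\ell)} \big|^2 \,
	G\big(-\omega_{fi}^{(\ell)}\big) \; , \qquad
	0 = \sum_m \big( \Gamma_{nm} p_m - \Gamma_{mn} p_n \big) \; .
\label{eq:PME}
\end{equation}
As usual, this presupposes finite rates and quasienergies which are
nondegenerate modulo~$\omega$. We give the label $0$ to the state of interest,
and write $\delta = 1 - p_0$. The infimum of $\delta$ over all such drives, all
periods, and all Floquet states is denoted by $\delta_{\min}$. It will be
compared with
\begin{equation}
	\Phi = \min\left\{ 1 \, , \; \inf_{\wo \ge 2E} \left[
	\re^{-\beta\wo} + \frac{\wo^2}{F^2} \, \frac{J(E)}{J(\wo)}
	\right] \right\} \; .
\label{eq:PHI}
\end{equation}

As in the theory of dynamical decoherence control~\cite{KofmanKurizki04}, it is
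useful to regard rates as spectral overlaps. Let $U(t)$ be the propagator of
the system~(\ref{eq:HAM}), $\psi$ a unit vector,
$Q = 1 - |\psi\rangle\langle\psi|$, and
\begin{equation}
	z(t) = Q \, U^\dagger(t) V U(t) \, \psi \; .
\end{equation}
We need the power spectrum $\mu$ of $z$ in two versions. (i)~If
$\psi = \psi_0(0)$ is a Floquet state, $\mu$ assigns the weights
$|V_{n0}^{(\ell)}|^2$ to the frequencies $\omega_{n0}^{(\ell)}$, $n \neq 0$.
(ii)~For arbitrary $\psi$ and an arbitrary drive we take a real window function
with $L^2$-norms $\|\chi\|_2 = 1$ and $\|\dot\chi\|_2 \le F$, and set
$\rd\mu = \| \widehat z(\wo) \|^2 \rd\wo$, where
$\widehat z(\wo) = (2\pi)^{-1/2} \int \chi z \, \re^{-\ri\wo t} \rd t$.
In both cases we define
\begin{equation}
	\Gout = \int G(-\wo) \, \rd\mu \; , \qquad
	\Gin = \int G(\wo) \, \rd\mu \; .
\label{eq:GIO}
\end{equation}
In case~(i) these are the sums of $\Gamma_{n0}$ and of $\Gamma_{0n}$ over
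$n \neq 0$. Equation~(\ref{eq:PME}) gives
$p_0 \Gout = \sum_{n \neq 0} \Gamma_{0n} p_n$, and therefore
\begin{equation}
	\delta \, \Gamma_{\min} \; \le \; (1 - \delta) \, \Gout \; \le \;
	\delta \, \Gin \; , \qquad
	\Gamma_{\min} = \min_{n \neq 0} \Gamma_{0n} \; .
\label{eq:BAL}
\end{equation}

Our first tool is a sum rule which restricts the spectra $\mu$ that a weak
drive can produce. Decompose $V = \sum_b V_b$ according to the Bohr frequencies
$b$ of $H_0$, so that $[H_0, V_b] = b V_b$, and put $v = \sum_b \| V_b \|$.
The corresponding parts of $z = \sum_b z_b$ obey
\begin{equation}
	\dot z_b - \ri b z_b = \ri Q \, U^\dagger [W, V_b] \, U \psi \; ,
\end{equation}
where the right-hand side has norm at most $2F \| V_b \|$. Parseval's identity
yields
\begin{equation}
	\big\| (\wo - b) \, \widehat z_b \big\|_2 \le 3 F \| V_b \| \; .
\label{eq:PSV}
\end{equation}
In case~(i) $\widehat z_b$ stands for the sequence of Fourier coefficients;
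in case~(ii) the factor $3$ allows for the term containing $\dot\chi$. Since
$|\wo| \le 2|\wo - b|$ for $|\wo| \ge 2E$, summation over $b$ gives the sum rule
\begin{equation}
	\int_{|\wo| \ge 2E} \wo^2 \, \rd\mu \le 36 \, v^2 F^2 \; .
\label{eq:SUM}
\end{equation}

Moreover, a weak drive cannot remove the weight at low frequencies. To see
this, consider
\begin{equation}
	\kappa^2 = \min_{\|\varphi\| = 1} \sum_{b \neq 0}
	\big\| \big(1 - |\varphi\rangle\langle\varphi|\big) V_b \varphi \big\|^2
	\; .
\end{equation}
If $\kappa$ were zero, the nilpotent operators $V_b$ with $b \neq 0$ would have
a common eigenvector, hence a common kernel. This kernel is invariant under
$H_0$, and thus would contain a dark eigenstate. Therefore $\kappa > 0$.
Inserting $\varphi = U(t)\psi$ and averaging over time, we find some $b \neq 0$
with $\| \widehat z_b \|_2 \ge \kappa/d$. Let $\Delta$ be the smallest distance
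between distinct Bohr frequencies, zero included, and let $I_b$ be the open
interval of length $\Delta$ centered at~$b$. By Eq.~(\ref{eq:PSV}), the part of
any $\widehat z_{b'}$ outside $I_{b'}$ has norm at most
$6F\|V_{b'}\|/\Delta$. The triangle inequality now gives
$\mu(I_b)^{1/2} \ge \kappa/d - 6Fv/\Delta$. From here on we assume
\begin{equation}
	0 < F \le F_0 = \frac{\kappa\Delta}{12 \, d \, v} \; ,
\end{equation}
noting that $F_0 < E$. It follows that
\begin{equation}
	\Gout \ge \Gamma_* = \frac{\kappa^2}{4d^2} \,
	\min_{\Delta/2 \le |\wo| \le 2E} G(\wo) > 0 \; .
\label{eq:LOW}
\end{equation}
For $\wo < 2E$, Eq.~(\ref{eq:KMS}) implies
$\Phi \, G(\wo) \le \re^{2\beta E} G(-\wo)$. For $\wo \ge 2E$ the
definition~(\ref{eq:PHI}) implies
$\Phi \, G(\wo) \le G(-\wo) + G(E) \, \wo^2/F^2$, because
$(1 - \re^{-\beta\wo})^{-1}$ decreases with $\wo$. Integrating, and using
Eqs.~(\ref{eq:SUM}) and~(\ref{eq:LOW}), we arrive at
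\begin{equation}
	c_1 \Phi \, \Gin \le \Gout \; , \qquad
	\frac{1}{c_1} = \re^{2\beta E} + \frac{36 \, v^2 G(E)}{\Gamma_*} \; .
\label{eq:KEY}
\end{equation}
This holds for every drive, and for both versions of~$\mu$.

Our second tool serves to construct drives. An ordinary modulation creates
sidebands at both positive and negative frequencies, and the latter heat the
system. In Ref.~\cite{DiermannHolthaus19} they are discriminated by the peak
of~$J$. We instead cancel them by interference, as is done with individual
transitions in dark-state laser cooling~\cite{MorigiEtAl00}, but here to all
orders in the drive.

Call a unit vector $\psi$ {\em regular\/} if it is not an eigenvector of
$(V - \langle\psi|V|\psi\rangle)^2$. By~(a), $V$ has at least two different
eigenvalues, and a superposition of two corresponding eigenvectors with unequal
nonzero weights is regular. Since the exceptions are the zeros of a
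real-analytic function, almost every state is regular. Fix an orthonormal basis
$|0\rangle, \ldots, |d-1\rangle$. For unitary $R$ and Hermitian $K$ write
$V_R = R^\dagger V R$, and define
$f(R,K) \in \mathbb{C}^{d-1} \simeq \mathbb{R}^{2d-2}$ by
\begin{equation}
	f_n(R,K) = \langle n | \re^{-\ri K} V_R \, \re^{\ri K} | 0 \rangle \; ,
	\qquad n = 1, \ldots, d-1 \; .
\end{equation}
Let $D_R$ be the real-linear derivative of $f$ with respect to $K$ at $K = 0$.
Then $q(R) = \det(D_R^{\phantom{\rm T}} D_R^{\rm T})$ is a homogeneous
polynomial of degree $k = 4(d-1)$ in the entries of~$V_R$.

We claim that $q(R) > 0$ if $R|0\rangle$ is regular. Adding a constant to $V$
does not change $f$, so that we may take $\langle 0|V_R|0\rangle = 0$. The
vectors $\varphi_1 = V_R|0\rangle$ and
$\varphi_2 = (1 - |0\rangle\langle 0|) V_R^2 |0\rangle$ then are nonzero and
orthogonal to $|0\rangle$. Matrices with $K|0\rangle = 0$ give
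$D_R K = -\ri K\varphi_1$, and these vectors fill the real hyperplane
${\rm Re}\langle \varphi_1 | \, \cdot \, \rangle = 0$. Next, $|f|^2$ is the
variance of $V_R$ in the state $\re^{\ri K}|0\rangle$. Its derivative in the
direction $\ri K = |\varphi_2\rangle\langle 0| - |0\rangle\langle\varphi_2|$
equals
$2\,{\rm Re}\langle \varphi_1 | D_R K \rangle = 2\|\varphi_2\|^2 \neq 0$.
Hence $D_R$ is surjective, as claimed.

To pass through points where $q$ vanishes we use the substitution known from
Tougeron's implicit function theorem~\cite{Tougeron72}. With ${\rm adj}$
denoting the adjugate matrix, put
$K = q(R) \, D_R^{\rm T} \, {\rm adj}(D_R^{\phantom{\rm T}} D_R^{\rm T}) \, x$
for $x \in \mathbb{R}^{2d-2}$. Then $D_R K = q^2 x$, and all higher terms of the
power series of $f$ contain the factor $q^2$ as well. Thus
$f(R,K) - f(R,0) = q^2 \, [x + S(R,x)]$ with a smooth function
$S = O(|x|^2)$, uniformly on the compact unitary group. The ordinary implicit
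function theorem solves $x + S(R,x) = y$ for all $R$ and all $|y| \le y_0$, with
some $y_0 > 0$. We obtain a smooth function $K(R,y)$ such that
\begin{equation}
	f\big(R, K(R,y)\big) = f(R,0) + q(R)^2 \, y \; , \qquad K(R,0) = 0 \; .
\label{eq:IFT}
\end{equation}
In particular, $K$ and $\partial_R K$ are bounded by $C|y|$, and
$\partial_y K$ is bounded by~$C$.

\section{Results}

These two tools determine the optimum of Floquet-state cooling.

\medskip\noindent
{\bf Result I.} {\em Under the assumptions~(a) and~(b), and for
$0 < F \le F_0$,}
\begin{equation}
	c \, \Phi \; \le \; \delta_{\min} \; \le \; C \, \Phi \; .
\label{eq:LAW}
\end{equation}
{\em In particular, $\delta_{\min} = 0$ if and only if $J(\wo)/\wo^2$ is
unbounded for $\wo \ge 2E$.}
\medskip

The lower bound follows from Eqs.~(\ref{eq:BAL}) and~(\ref{eq:KEY}), which give
$\delta \ge (1 - \delta) c_1\Phi$, hence $\delta \ge c_1\Phi/2$.

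For the upper bound we may assume $\Phi < 1$. Choose $\wo_0 \ge 2E$ such that
the bracket in Eq.~(\ref{eq:PHI}) is at most $2\Phi$, or arbitrarily small if
$\Phi = 0$. We may also assume $\wo_0 > E' = (2k+1)E$, since otherwise
$2\Phi \ge \re^{-\beta E'}$ and the bound is trivial. Select a frequency
$\omega \le F/4$ of which $\wo_0$ is an integer multiple, and obtain $H_1$ from
$H_0$ by rounding all eigenvalues down to multiples of~$\omega$. Take a regular
state $\psi = R_0|0\rangle$, and a diagonal matrix $\Lambda$ with distinct
entries $\varepsilon_n \in [0,\omega)$. Now set
\begin{equation}
	R(t) = \re^{-\ri H_1 t} R_0 \; , \quad
	y(t) = \eta \, \re^{\ri\wo_0 t} \, (1, \ldots, 1) \; , \quad
	P(t) = R(t) \, \re^{\ri K(R(t), y(t))} \; ,
\end{equation}
and define the Hamiltonian by
\begin{equation}
	H(t) = \ri \dot P P^\dagger + P \Lambda P^\dagger \; .
\label{eq:DRV}
\end{equation}
It is smooth and $T$-periodic, so that all rates are finite. Its Floquet
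functions are $u_n(t) = P(t)|n\rangle$, with the nondegenerate
quasienergies~$\varepsilon_n$. Furthermore,
\begin{equation}
	\| H(t) - H_0 \| \le \| H_1 - H_0 \| + \| \Lambda \| + \| \dot K \|
	\le 2\omega + C \eta \, \wo_0 \; .
\end{equation}
The choice $\eta = cF/\wo_0$ with sufficiently small $c$ therefore respects both
$\|W\| \le F$ and $|y| \le y_0$. According to Eq.~(\ref{eq:IFT}), the matrix
elements with $n \neq 0$ are {\em exactly\/}
\begin{equation}
	\langle u_n(t) | V | u_0(t) \rangle = \langle n | V_{R(t)} | 0 \rangle
	+ \eta \, q\big(R(t)\big)^2 \, \re^{\ri\wo_0 t} \; .
\label{eq:SSB}
\end{equation}

The first term contains only frequencies in $[-E,E]$, and its total weight,
summed over $n$, is at most $\|V\|^2$. The function $q(R(t))$ is a sum of at
most $d^{2k}$ harmonics with frequencies in $[-kE,kE]$. Writing
$q(R(t))^2 = \sum_\ell q_\ell \, \re^{\ri\ell\omega t}$, we thus have
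$|\ell\omega| \le 2kE$, and the Cauchy-Schwarz inequality gives
$q_0 \ge q(R_0)^2/d^{2k}$. Since $\wo_0 > E'$, the two terms of
Eq.~(\ref{eq:SSB}) share no frequency. The second one contributes
$\eta^2 \sum_\ell |q_\ell|^2 \,
G(\wo_0 + \ell\omega + \varepsilon_n - \varepsilon_0)$ to $\Gamma_{0n}$. For
$\Lambda \to 0$ this tends to
\begin{equation}
	\Gamma_{\rm s} = \eta^2 \sum_\ell |q_\ell|^2 \, G(\wo_0 + \ell\omega)
	\ge c \, \frac{F^2 J(\wo_0)}{\wo_0^2} \; ,
\label{eq:GSB}
\end{equation}
and we take $\Lambda$ so small that it lies between $\Gamma_{\rm s}/2$ and
$2\Gamma_{\rm s}$ for each~$n$. All transition frequencies involved here exceed
$\wo_0 - E'$, so that the reverse processes are suppressed according to
Eq.~(\ref{eq:KMS}). Hence $\Gamma_{\min} \ge \Gamma_{\rm s}/2$ and
\begin{equation}
	\Gout \le \|V\|^2 \max_{|\wo| \le 2E} G(\wo)
	+ 2d \, \re^{-\beta(\wo_0 - E')} \, \Gamma_{\rm s} \; .
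\end{equation}
Together with Eq.~(\ref{eq:BAL}) this yields
\begin{equation}
	\delta \le \frac{\Gout}{\Gamma_{\min}} \le C \left[ \re^{-\beta\wo_0}
	+ \frac{\wo_0^2}{F^2} \, \frac{J(E)}{J(\wo_0)} \right] \; ,
\label{eq:UPP}
\end{equation}
which proves Eq.~(\ref{eq:LAW}). Finally, $\Phi$ vanishes precisely if
$J(\wo)/\wo^2 \to \infty$ along some sequence $\wo \to \infty$. This completes
the proof of Result~I.

As an application, let $J \propto \wo^s$ with $s \ge 1$, falling continuously
to zero near a cutoff $\wo_{\rm c} > 2E$. For $s \le 2$ one has $\Phi = 1$, so
that $\delta$ stays above a constant however the cutoff and the weak drive are
chosen. For $s > 2$, in contrast, $\delta_{\min}$ is of the order of
$\min\{1, E^s/(F^2 \wo_{\rm c}^{\,s-2})\}$.

We now abandon the golden rule. Suppose that $G$ is integrable, and that the
bath has finite memory in the sense that
\begin{equation}
	m_j = \int_0^\infty \! t^j \, |C_B(t)| \, \rd t < \infty
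	\quad (j = 0,1) \; , \qquad
	C_B(t) = \frac{1}{2\pi} \int G(\wo) \, \re^{-\ri\wo t} \, \rd\wo \; .
\label{eq:MEM}
\end{equation}
Then $G \le 2m_0$, and hence $\Phi > 0$. Start from the product of any system
state with the thermal state of the bath. Let $\rho(t)$ be the exact reduced
density matrix, and $1 - \delta(t)$ its largest eigenvalue.

\medskip\noindent
{\bf Result II.} {\em Assume~(a), (b), Eq.~(\ref{eq:MEM}), and
$0 < F \le F_0$. There is a $\gamma_0 > 0$, which may depend on $F$ and on the
entire bath, such that for $0 < \gamma \le \gamma_0$ and every initial system
state}
\begin{align}
	\liminf_{t \to \infty} \delta(t) & \ge c \, \Phi
	\quad \mbox{\em for every drive, periodic or not,}
\label{eq:EXL} \\
	\limsup_{t \to \infty} \delta(t) & \le C \, \Phi
	\quad \mbox{\em for a suitable periodic drive.}
\label{eq:EXU}
\end{align}

The proof starts with an error estimate of the kind established in
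Refs.~\cite{NathanRudner20,MozgunovLidar20}, which we derive in the form needed
here. We work in the interaction picture, with $V(t) = U^\dagger(t) V U(t)$,
the total state $\rho_{\rm tot}$, and its exact evolution map
$\mathcal{U}(t,s)$. One has
$\dot\rho = -\ri\gamma \, [V(t), {\rm tr}_B \, B(t)\rho_{\rm tot}(t)]$. The
bath-averaged Dyson series converges absolutely, since $V$ and $C_B$ are
bounded. Wick's theorem pairs $B(t)$ with one earlier operator $B(s)$, standing
to the left or to the right of the initial state, and the remaining factors sum
to exact evolution maps again. This gives the identity
\begin{equation}
\begin{split}
	\dot\rho(t) & = -\gamma^2 \int_0^t \rd s \, C_B(t-s) \,
	\big[ V(t), Y(t,s) \big] + {\rm H.c.} \; , \\
	Y(t,s) & = {\rm tr}_B \, \mathcal{U}(t,s)
	\big[ V(s) \rho_{\rm tot}(s) \big] \; .
\end{split}
\label{eq:WCK}
\end{equation}
In trace norm $\|Y\|_1 \le \|V\|$, so that
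$\|\dot\rho\|_1 \le \lambda = 4\gamma^2 \|V\|^2 m_0$. The same pairing applied
to $\partial_t Y$ gives $\|\partial_t Y\|_1 \le \lambda\|V\|$, while
$Y(s,s) = V(s)\rho(s)$.

Integrate Eq.~(\ref{eq:WCK}) from $t_0$ to $t_0 + \Theta$. The region $s < t_0$
contributes at most $4\gamma^2\|V\|^2 m_1$. In the region $s \ge t_0$ we may
replace $Y(t,s)$ by $V(s)\rho(t_0)$, at a total cost of at most
$\lambda^2\Theta^2$. Uniformly in $t_0$ and in the drive, we therefore have
\begin{equation}
	\rho(t_0 + \Theta) - \rho(t_0) = \gamma^2\Theta \,
	\big[ \mathcal{L}\rho(t_0) + O(\Theta^{-1} + \gamma^2\Theta) \big] \; ,
\label{eq:STP}
\end{equation}
with the coarse-grained generator
\begin{align}
	\mathcal{L}\rho & = -\frac{1}{\Theta} \int_{t_0}^{t_0+\Theta} \!\! \rd t
	\int_{t_0}^t \rd s \, C_B(t-s) \, \big[ V(t), V(s)\rho \big] + {\rm H.c.}
\label{eq:GE1} \\
	& = -\ri [H_{\rm L}, \rho] + \int \rd\wo \, G(\wo)
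	\Big( L \rho L^\dagger - \frac{1}{2} \{ L^\dagger L, \rho \} \Big) \; .
\label{eq:GE2}
\end{align}
Here $H_{\rm L}$ is Hermitian, and
$L(\wo) = (2\pi\Theta)^{-1/2} \int_{t_0}^{t_0+\Theta} V(t) \, \re^{\ri\wo t}
\rd t$.

To prove Eq.~(\ref{eq:EXL}), suppose that $\delta = \delta(t_0) \le c_1\Phi/4$,
and let $\psi$ be the leading eigenvector of $\rho(t_0)$. Its expectation value
of the commutator in Eq.~(\ref{eq:GE2}) vanishes, and the terms containing
$|\langle\psi|L|\psi\rangle|^2$ cancel. Since $Q\rho Q \le \delta \, Q$,
\begin{equation}
	\langle\psi| \mathcal{L}\rho(t_0) |\psi\rangle
	\le \delta \, \Gin - (1 - \delta) \, \Gout \; ,
\label{eq:DRF}
\end{equation}
where the rates~(\ref{eq:GIO}) refer to the normalized rectangular window on
$[t_0, t_0 + \Theta]$. Replace this window by a normalized trapezoid with flanks
of duration $\sqrt{\Theta/F}$. For $\Theta \to \infty$ both $\|\dot\chi\|_2$
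and the $L^2$-distance between the two windows tend to zero. Since $z$ and $G$
are bounded, the rates change by $o(1)$, uniformly in $t_0$, $\psi$, and the
drive. Equations~(\ref{eq:LOW}) and~(\ref{eq:KEY}) now apply, and bound the
right-hand side of Eq.~(\ref{eq:DRF}) by $-\Gamma_*/2 + o(1)$.

The leading eigenvalue is separated from the others by at least $1/2$, so that
first-order perturbation theory gives its change up to
$O(\lambda^2\Theta^2)$. Choosing first $\Theta$ large and then $\gamma$ small,
we conclude that
\begin{equation}
	\delta(t_0 + \Theta) \ge \delta(t_0) + \gamma^2\Theta \, \Gamma_*/4
	\qquad \mbox{whenever} \quad \delta(t_0) \le c_1\Phi/4 \; .
\end{equation}
On the other hand, $\delta$ never changes by more than $\lambda\Theta$ within
a time~$\Theta$. Hence
$\liminf \delta(t) \ge c_1\Phi/4 - 2\lambda\Theta$, which exceeds $c_1\Phi/8$
for small~$\gamma$.

To prove Eq.~(\ref{eq:EXU}) in the nontrivial case we employ the
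drive~(\ref{eq:DRV}), and take matrix elements in its Floquet basis. Extending
the $s$-integration in Eq.~(\ref{eq:GE1}) to $-\infty$ costs $O(m_1/\Theta)$.
The coefficient of $\rho_{mn}$ in $(\mathcal{L}\rho)_{00}$ then is the window
average of $\re^{\ri(\varepsilon_n - \varepsilon_m)t}$ times a bounded
$T$-periodic function. For $m \neq n$ this average is $O(1/\Theta)$, because
the quasienergies are nondegenerate. For $m = n$ it reproduces the
rates~(\ref{eq:PME}) up to $O(1/\Theta)$. Thus $\delta' = 1 - \rho_{00}$ obeys
\begin{equation}
	\delta'(t_0 + \Theta) \le
	\big(1 - \gamma^2\Theta \, \Gamma_{\min}\big) \, \delta'(t_0)
	+ \gamma^2\Theta \, \big[ \Gout + O(\Theta^{-1} + \gamma^2\Theta) \big]
\end{equation}
for all $t_0$. Take $\Theta$ large and $\gamma$ small, such that the error term
is below $\Gout$ and $\gamma^2\Theta \, \Gamma_{\min} < 1$. Iteration gives
$\limsup \delta' \le 2\Gout/\Gamma_{\min}$. Since $\delta \le \delta'$,
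Eq.~(\ref{eq:UPP}) completes the proof of Result~II.

For the harmonic oscillator, treated within golden-rule theory as in
Ref.~\cite{DiermannHolthaus19}, even the constant can be found. We admit all
periodic quadratic drives,
\begin{equation}
	H(t) = \big[\Omega_0 + h(t)\big] a^\dagger a
	+ \frac{1}{2} \big[ g(t) \, a^{\dagger 2} + g^*(t) \, a^2 \big] \; ,
	\qquad |h| + |g| \le F < \Omega_0 \; ,
\end{equation}
and take $V = a + a^\dagger$. A modulation of the spring constant corresponds
to $g = h$. For mechanically stable drives the Heisenberg operator is
$a(t) = \alpha_+^*(t) A + \alpha_-(t) A^\dagger$, where $A^\dagger$ generates
the ladder of Floquet states, and $\alpha = (\alpha_+, \alpha_-)$ is the Floquet
solution with $|\alpha_+| > |\alpha_-|$ of
\begin{equation}
	\dot\alpha_+ = \ri(\Omega_0 + h)\alpha_+ + \ri g^* \alpha_- \; , \qquad
	\dot\alpha_- = -\ri(\Omega_0 + h)\alpha_- - \ri g \, \alpha_+ \; .
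\label{eq:ALP}
\end{equation}
Let $\mu$ be the line spectrum of
$\xi = \alpha_+ + \alpha_- = \sum_{\wo} \xi_{\wo} \, \re^{\ri\wo t}$. The
quasistationary distribution is $p_n = (1-r) r^n$ with $r = \Gout/\Gin$,
provided $r < 1$~\cite{DiermannEtAl19,DiermannHolthaus19}. Its mean is
\begin{equation}
	\bar n = \frac{\Gout}{\Gin - \Gout} \; , \qquad
	\Gin - \Gout = 2\pi \sum_{\wo} |\xi_{\wo}|^2 \,
	{\rm sgn}(\wo) \, J(|\wo|) \; ,
\label{eq:NBR}
\end{equation}
and $p_0 = 1/(1 + \bar n)$. We write $N(\wo) = 1/(\re^{\beta\wo} - 1)$.

\medskip\noindent
{\bf Result III.} {\em Fix a density $J_1$ obeying~(b) with $E = \Omega_0$.
Consider all densities $J \le J_1$ which coincide with $J_1$ below
$2\Omega_0$, and for which $\zeta$ as defined here is finite. Then the infimum
of $\bar n$ over all these drives is}
\begin{equation}
	\bar n_{\min} = \big[1 + o(1)\big] \, \frac{N(\Omega_0)}{1 + \zeta} \; ,
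	\qquad
	\zeta = \sup_{\wo \ge 2\Omega_0}
	\frac{F^2}{\wo^2} \, \frac{J(\wo)}{J(\Omega_0)} \; ,
\label{eq:OSC}
\end{equation}
{\em where $o(1)$ vanishes for $F \to 0$ uniformly in~$J$.}
\medskip

Because of the uniformity, this covers a cutoff which recedes as $F$ decreases,
and hence arbitrarily large~$\zeta$.

The optimum is attained by the rotating drive $h = 0$,
$g = F\re^{\ri\omega t}$. Given $\wo_0 \ge 2\Omega_0$, put
$\eta = F/(\wo_0 + \Omega_0)$, $\nu = \Omega_0 - F\eta$, and
$\omega = \wo_0 - \nu$. Then $\alpha_+ = \re^{\ri\nu t}$ and
$\alpha_- = -\eta \, \re^{\ri\wo_0 t}$ solve Eq.~(\ref{eq:ALP}). The spectrum
consists of just two lines, both at positive frequencies, and one obtains a
weighted average of the type familiar from sideband cooling,
\begin{equation}
	\bar n = \frac{J(\nu) N(\nu) + \eta^2 J(\wo_0) N(\wo_0)}
	              {J(\nu) + \eta^2 J(\wo_0)} \; .
\label{eq:TWO}
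\end{equation}
Let $\wo_0$ realize the supremum in Eq.~(\ref{eq:OSC}) up to a factor
$1 - F/\Omega_0$, and fix a large frequency~$X$. Both $\nu - \Omega_0$ and the
second term in the numerator are $O(F^2)$, uniformly in~$J$. If $\wo_0 \ge X$,
then $\eta^2 \ge (1 - 2\Omega_0/X) F^2/\wo_0^2$; otherwise $\zeta = O(F^2)$.
Letting first $F \to 0$ and then $X \to \infty$ gives the upper bound in
Eq.~(\ref{eq:OSC}).

For the converse we normalize the time average of $|\alpha|^2$ to unity.
Equation~(\ref{eq:ALP}) implies
\begin{equation}
	\sum_{\wo} \Big[ (\wo - \Omega_0)^2 |\alpha_{+,\wo}|^2
	+ (\wo + \Omega_0)^2 |\alpha_{-,\wo}|^2 \Big] \le F^2 \; .
\label{eq:CON}
\end{equation}
For $F \to 0$ the total weight of $\mu$ therefore tends to unity, and
concentrates at $\pm\Omega_0$. Using $G(\Omega_0) > G(-\Omega_0)$, we find for
fixed $X$ that
\begin{equation}
	\frac{\Gout}{2\pi J(\Omega_0)} \ge N(\Omega_0) - o(1) \; , \qquad
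	\frac{\Gin - \Gout}{2\pi J(\Omega_0)} \le 1 + o(1)
	+ \frac{\zeta}{F^2} \sum_{\wo \ge X} \wo^2 |\xi_{\wo}|^2 \; .
\end{equation}
It remains to establish the sharp one-sided sum rule
\begin{equation}
	\sum_{\wo \ge X} \wo^2 |\xi_{\wo}|^2 \le
	F^2 \Big[ 1 + O\big(\sqrt{\Omega_0/X}\,\big) \Big] \; .
\label{eq:SHP}
\end{equation}
From Eq.~(\ref{eq:ALP}) one has
$-\ri\dot\xi = \Omega_0(\alpha_+ - \alpha_-) + \sigma$, with
$\sigma = g_1^*\alpha_- - g_1\alpha_+$ and $g_1 = g - h$, so that
$|g_1| \le F$. By Eq.~(\ref{eq:CON}), the part of the first term at
$\wo \ge X$ has norm $O(F\Omega_0/X)$. To estimate $\sigma$, take a real
normalized window $\chi$ supported in $|t| \le \theta = (\Omega_0 X)^{-1/2}$,
with $\|\dot\chi\|_2 = O(1/\theta)$, and put $\chi_s(t) = \chi(t-s)$. Let
$\Pi_\pm$ project onto positive and negative frequencies. Averaging over $s$
eliminates the cross terms between different lines, giving
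\begin{equation}
	\overline{\| \Pi_+ \chi_s \sigma \|_2^2}
	= \sum_{\wo} |\sigma_{\wo}|^2 \int_{-\wo}^\infty |\widehat\chi|^2
	\ge \left( 1 - \frac{\|\dot\chi\|_2^2}{X^2} \right)
	\sum_{\wo \ge X} |\sigma_{\wo}|^2 \; .
\end{equation}
Within a window, $\alpha(t) = \alpha(s) + O(\Omega_0\theta)|\alpha(s)|$.
Moreover, $\|\Pi_+ \chi_s g_1^*\|_2 = \|\Pi_- \chi_s g_1\|_2$. The
Cauchy-Schwarz inequality thus yields
\begin{align}
	\| \Pi_+ \chi_s \sigma \|_2 & \le
	|\alpha_-(s)| \, \|\Pi_- \chi_s g_1\|_2
	+ |\alpha_+(s)| \, \|\Pi_+ \chi_s g_1\|_2
	+ O(\Omega_0\theta) \, F |\alpha(s)|
\nonumber \\
	& \le F \, |\alpha(s)| \, \big[ 1 + O(\Omega_0\theta) \big] \; .
\end{align}
Squaring and averaging proves Eq.~(\ref{eq:SHP}). Letting $F \to 0$ and then
$X \to \infty$ completes the proof of Result~III.

For a direct comparison we adopt the temperature and the driving strength of
Ref.~\cite{DiermannHolthaus19}, namely $\beta\Omega_0 = \sqrt{2}/10$ and
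$F = \Omega_0/2$. The thermal ground-state population is $P_0 \approx 0.132$,
and the best values reported there for a peaked density are
$p_0/P_0 \approx 4$ and a quasitemperature $\tau \approx 0.19 \, T_{\rm bath}$,
where $\tau/T_{\rm bath} = \beta\nu/\ln(1/r)$. Now take $J \propto \wo^3$
instead. The closed expression~(\ref{eq:TWO}), which does not require
small~$F$, gives $p_0/P_0 \approx 6.0$ and $\tau \approx 0.089 \, T_{\rm bath}$
for $\wo_0 = 10^2 \, \Omega_0$. For $\wo_0 = 10^3 \, \Omega_0$ it gives
$p_0/P_0 \approx 7.4$, that is, $p_0 \approx 0.97$, and
$\tau \approx 0.039 \, T_{\rm bath}$. The price is the use of bath modes with
higher frequencies than in Ref.~\cite{DiermannHolthaus19}.

No modulation of the spring constant of equal strength can compete in this
bath. In that case $\ddot\xi = -\Omega^2(t) \, \xi$ with
$0 \le \Omega^2(t) \le \Omega_{\rm m}^2 = 3\Omega_0^2/2$. The moments
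$M_j = \sum_{\wo} |\wo|^j |\xi_{\wo}|^2$ obey
$M_4 = \overline{\Omega^4 |\xi|^2} \le
\Omega_{\rm m}^2 \, \overline{\Omega^2 |\xi|^2} = \Omega_{\rm m}^2 M_2$, and
hence $M_3 \le \sqrt{M_2 M_4} \le \Omega_{\rm m} M_2$. Since
$N(\wo) + 1/2 \ge 1/(\beta\wo)$ for $\wo > 0$, Eq.~(\ref{eq:NBR}) gives
\begin{equation}
	\bar n + \frac{1}{2} \ge \frac{M_2}{\beta M_3}
	\ge \frac{1}{\beta\Omega_{\rm m}} \; ,
\end{equation}
implying $p_0/P_0 < 1.21$ for every waveform and every period.

\section{Discussion}

The two terms in Eq.~(\ref{eq:PHI}) have a simple meaning. A drive of
strength~$F$ can move a spectral weight of order $(F/\wo)^2$ to the
frequency~$\wo$, and no more. This sideband has to outweigh the ordinary thermal
transitions, which a weak drive cannot suppress, and it carries its own
Boltzmann factor $\re^{-\beta\wo}$. A peak of the spectral density helps only
insofar as it makes $J(\wo)/\wo^2$ large at high frequencies, because the
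selection of the favorable sidebands can be left to the drive.

The construction~(\ref{eq:DRV}) works for every regular state~$\psi$, with a
constant $C$ depending on~$\psi$, and populates a Floquet state with
$u_0(0) = \psi + O(F/\wo_0)$. If the ground state of $H_0$ is regular and is
chosen as $\psi$, then $u_0(t)$ stays this close to it at all times, up to a
phase. Even a sudden switch-off then leaves a ground-state population of at
least $1 - C\Phi - O(F^2/\wo_0^2)$. Deep cooling also need not be slow, as it is
when it relies on a tiny high-order Fourier coefficient. By
Eq.~(\ref{eq:GSB}), the target is fed at a rate of at least
$c\gamma^2 F^2 J(\wo_0)/\wo_0^2$, which is large whenever $\Phi$ is small.

Our results have definite limits. The constants in Results~I and~II deteriorate
with the number of levels, and the drive~(\ref{eq:DRV}) is a general Hermitian
matrix. Local drives of extended systems, as studied in
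Refs.~\cite{RamanEtAl26,WanckelEckardt26}, obey the lower bounds when
$F \le F_0$, but need not reach the upper ones. Some restriction on $F$ is
indispensable, since strong forcing can fully populate a Floquet state even for
a constant density~\cite{LangemeyerHolthaus14}. Result~III is a golden-rule
statement, because the proof of Result~II requires a bounded coupling operator.
Finally, Result~II concerns baths with $\Phi > 0$, and $\gamma_0$ may shrink as
the cutoff grows, so that there is no conflict with the finite-coupling limits
to cooling discussed in Ref.~\cite{FreitasPaz18}. The optimum at a prescribed,
larger coupling strength remains to be determined.

\end{document}
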